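\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\rp}{\mathbb{RP}}
\newcommand{\cp}{\mathbb{CP}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Triangle inequality from a symplectic cut]%
{The symplectic triangle inequality from a symplectic cut}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the Shevchishin--Smirnov criterion for a three-fold blow-up of the symplectic ball to contain a Lagrangian $\rp^2$. The two implications come from the two halves of a symplectic cut of $T^*\rp^2$.
\end{abstract}

\maketitle

\section{Statement of the main result}

Which three-fold blow-ups of the symplectic $4$-ball contain a Lagrangian projective plane? Write
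\[
B(a)=\{(z,w)\in\cc^2 : \pi|z|^2+\pi|w|^2<a\}
\]
for the standard ball of size $a$, and put $B=B(1)$. Let $B_3(\mu_1,\mu_2,\mu_3)$ be the blow-up of $B$ along three disjoint symplectically embedded closed balls of sizes $\mu_i>0$, where $\mu_i+\mu_j<1$ for $i\ne j$. We give a new proof of the following result of Shevchishin and Smirnov \cite{SS}.

\begin{thm}\label{main}
There is an embedded Lagrangian $\rp^2$ in $B_3(\mu_1,\mu_2,\mu_3)$ if and only if
\begin{equation}\label{triangle}
\mu_i<\mu_j+\mu_k\qquad\text{whenever }\{i,j,k\}=\{1,2,3\}.
\end{equation}
\end{thm}

Borman, Li and Wu \cite{BLW} had found such a Lagrangian for small equal $\mu_i$, by rationally blowing down a $(-4)$-sphere. In \cite{SS} their construction is extended to the whole range \eqref{triangle}, which requires computing the K\"ahler cone of an auxiliary surface with the Nakai--Moishezon criterion. A second construction is due to Evans (see \cite[Remark 2.4]{Ev-1}, \cite[Example H.10]{Ev-2}). It uses an almost toric fibration and the tropical Lagrangians of Mikhalkin and Matessi.

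Our construction needs no rational blow-down, no K\"ahler cone, and no almost toric or tropical geometry. The Lagrangian is the zero section of $T^*\rp^2$, and it is never modified. We close up a disc bundle around it by a symplectic cut and blow up three explicit balls away from it. These balls fit when \eqref{triangle} holds.

The balls are those of Opshtein \cite[\S 2]{Op}, who obtained them from Biran's decomposition \cite{Bi} of $\cp^2$. Their sizes are related to the $\mu_i$ by a Cremona transformation. Adaloglou \cite[Corollary 2.3, Remark 2.4]{Ad} applied the same transformation in the opposite direction, to draw a consequence from Theorem~\ref{main}, and pointed out the resulting link with \cite[Proposition 5.1]{BLW}.

For necessity we keep the basic idea of \cite{SS}: replace the Lagrangian by a $(-4)$-sphere, and use that the exceptional spheres of the new manifold have positive area. However, we do not need to know the mod~$2$ class of the Lagrangian or the homology lattice of its complement. Audin's congruence \cite{Aud}, the index and discriminant computations, and the classification of lattice isomorphisms in \cite{SS} all drop out. What remains is to write $4$ as a sum of squares.

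The only deep inputs are two classical theorems about blow-ups of the ball, stated in \S\ref{blowups}. Neither concerns Lagrangians. The first is also the input of \cite{SS}. The second says that $B_3(\mu_1,\mu_2,\mu_3)$ does not depend on the choice of the balls, which the earlier constructions need as well.

\section{Preliminaries}

Homology has integer coefficients, and $\omega(A)$ is the symplectic area of a class $A$. When the indices $i,j,k$ occur together, $\{i,j,k\}=\{1,2,3\}$.

\subsection{Symplectic cut}\label{cut}
Give $\rp^2$ the round metric of radius $1/\pi$, so that its lines have length $1$ and its area is $2/\pi$. Let $T=T^*\rp^2$, and let $t\colon T\to[0,\infty)$ be the length of a covector. If $\alpha$ is the restriction of the Liouville form to $Y=\{t=1\}$, then
\[
T\setminus\rp^2=(0,\infty)\times Y,\qquad \omega=d(t\alpha).
\]
The Hamiltonian flow of $t$ is the geodesic flow, which is a free action of $\rr/\zz$. It makes $Y$ a circle bundle, with connection form $\alpha$, over the sphere $S$ of oriented lines in $\rp^2$. The form $d\alpha$ descends to an area form $\sigma$ on $S$, and
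\[
\int_S\sigma=\int_Y\alpha\wedge d\alpha=2\pi\cdot\operatorname{area}(\rp^2)=4.
\]

Fix $c>0$. Lerman's symplectic cut \cite{Le} collapses the orbits in the boundaries of $\{t\le c\}$ and $\{t\ge c\}$. It produces two smooth symplectic manifolds
\[
T_{\le c}=\{t<c\}\sqcup Q,\qquad T_{\ge c}=\{t>c\}\sqcup\Sigma,
\]
with the form unchanged on $\{t<c\}$ and $\{t>c\}$. Explicitly, $T_{\le c}\setminus\rp^2$ and $T_{\ge c}$ are the symplectic reductions of $(T\setminus\rp^2)\times\cc$ at the levels
\[
t+\pi|w|^2=c\qquad\text{and}\qquad t-\pi|w|^2=c,
\]
respectively. The spheres $Q$ and $\Sigma$ are given by $w=0$, and each is a copy of $(S,c\sigma)$. Their normal bundles are the two line bundles associated with $Y\to S$ by the weights $\pm1$, so they have degree $\pm4$. As for the cut of $\cc^2$ along a round sphere, the inner half has the positive sign. Thus
\begin{equation}\label{spheres}
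[Q]^2=4,\qquad[\Sigma]^2=-4,\qquad\omega(Q)=\omega(\Sigma)=4c.
\end{equation}
The manifold $T_{\le c}$ is closed and connected, with $\chi=\chi(\rp^2)+\chi(Q)=3$. (It is $\cp^2$, and $Q$ is a conic, but we shall not use this.)

\subsection{Blow-ups of the ball}\label{blowups}
We view $B$ as the complement of a line of area $1$ in $\cp^2$.

\begin{thm}[Gromov \cite{Gro}, McDuff {\cite[Theorems 1.1 and 1.4]{Mc-1}}]\label{GM}
Let $X$ be a closed connected symplectic $4$-manifold, and let $H\subset X$ be an embedded symplectic sphere with $[H]^2=1$ and $\omega(H)=1$. Then $X$ is symplectomorphic to a blow-up of $\cp^2$ along $n=\chi(X)-3$ disjoint balls in $B$, by a map taking $H$ to the line $\cp^2\setminus B$.
\end{thm}

In particular, the lattice $[H]^\perp\subset H_2(X)$ has a basis of $n$ pairwise orthogonal classes $e_a$, those of the exceptional spheres, and
\begin{equation}\label{basis}
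e_a^2=-1,\qquad c_1(e_a)=1,\qquad\omega(e_a)>0.
\end{equation}

\begin{thm}[McDuff {\cite[Corollary 1.5 and the paragraph after it]{Mc-2}}]\label{unique}
The space of symplectic embeddings into $B$ of a finite disjoint union of closed balls of given sizes is path-connected. Hence a blow-up of $B$ is determined up to symplectomorphism by the sizes of the balls.
\end{thm}

\subsection{Lattice calculation}
Both halves of the proof use the same piece of arithmetic.

\begin{lem}\label{squares}
In the situation of Theorem~\ref{GM}, suppose that we are given $n$ pairwise orthogonal classes $A_a\in[H]^\perp$ of square $-4$.
\begin{enumerate}
\item[(a)] If $n=3$ and every $A_a$ has positive area, then $A_a=2e_a$ for all $a$, after renumbering the $e_a$.
\item[(b)] If $n=4$, every $A_a$ has $c_1(A_a)=2$, and some $A_a$ has negative area, then $A_a=s-2e_a$ for all $a$, after renumbering the $e_a$. Here $s=\sum_b e_b$.
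\end{enumerate}
\end{lem}

\begin{proof}
The only ways to write $4$ as a sum of non-zero squares are $4$ and $1+1+1+1$. If $n=3$, each $A_a$ is therefore of the form $\pm2e_b$, and positivity of area selects the plus sign. The $A_a$ are distinct, so (a) follows.

In (b) the coefficients of $A_a$ add up to $2$, so $A_a$ is of the form $2e_b$ or of the form $s-2e_b$. A class of the first form and a class of the second have product $\pm2$. Hence all four $A_a$ are of the same form. It is the second, because each $2e_b$ has positive area.
\end{proof}

\section{The inequalities}

\subsection{Necessity}
Let $L\cong\rp^2$ be a Lagrangian in $B_3(\mu_1,\mu_2,\mu_3)$. Adding the line $H$ at infinity gives a three-fold blow-up $X$ of $\cp^2$, with exceptional spheres $E_1,E_2,E_3$. By Weinstein's theorem, a neighbourhood of $L$ in $X\setminus H$ is symplectomorphic to $\{t<2\varepsilon\}\subset T$ for some $\varepsilon>0$. Put $U=\{t\le\varepsilon\}$ and $W=X\setminus U$. Cutting at $t=\varepsilon$ and keeping the outer half, we obtain a closed connected symplectic manifold
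\[
\wt X=W\sqcup\Sigma,\qquad\chi(\wt X)=\chi(X)-\chi(\rp^2)+\chi(\Sigma)=7.
\]
It contains $H$, so Theorem~\ref{GM} applies with $n=4$.

By duality, $H_2(X,W)\cong H^2(U)\cong H^2(\rp^2)=\zz_2$. Hence $2[E_i]$ is represented by a cycle in $W$. Let $A_i\in H_2(\wt X)$ be the class of this cycle, for $i=1,2,3$, and let $A_0=-[\Sigma]$. Cycles in $W$ miss $\Sigma$, and they have the same intersection numbers, Chern numbers and areas in $\wt X$ as in $X$. Also $c_1(\Sigma)=[\Sigma]^2+2=-2$ by adjunction. So $A_0,\dots,A_3$ are pairwise orthogonal classes in $[H]^\perp$, with
\[
A_a^2=-4,\qquad c_1(A_a)=2,\qquad\omega(A_0)=-4\varepsilon,\qquad\omega(A_i)=2\mu_i.
\]
Lemma~\ref{squares}(b) gives $A_a=s-2e_a$, where $s=e_0+e_1+e_2+e_3$. Therefore
\[
A_0+A_j+A_k-A_i=4e_i.
\]
Taking areas and using \eqref{basis}, we get
\[
2(\mu_j+\mu_k-\mu_i)=4\varepsilon+4\,\omega(e_i)>0,
\]
which is \eqref{triangle}.

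\subsection{Sufficiency}
Assume \eqref{triangle}, and set
\[
\rho=1-\tfrac12(\mu_1+\mu_2+\mu_3),\qquad m_i=1-\mu_j-\mu_k.
\]
We have $m_i>0$ by the standing hypothesis, and $\rho-m_i=\frac12(\mu_j+\mu_k-\mu_i)$. So \eqref{triangle} says precisely that $m_i<\rho$.

This time we use the inner half $T_{\le\rho}$ of the cut. By Lemma~\ref{balls} below, $T_{\le\rho}\setminus\rp^2$ contains three disjoint copies of $B(\rho)$, in each of which $Q$ is the complex line $\{w=0\}$. In the $i$-th copy, blow up the concentric closed ball of size $m_i$. Call the resulting manifold $X$, and its exceptional classes $F_1,F_2,F_3$. The zero section $\rp^2$ is still a Lagrangian in $X$.

Since $Q$ is a complex line through the centre of each ball, its proper transform is an embedded symplectic sphere $H\subset X\setminus\rp^2$. In the orthogonal splitting $H_2(X)=H_2(T_{\le\rho})\oplus\zz\langle F_1,F_2,F_3\rangle$ its class is $[Q]-F_1-F_2-F_3$. By \eqref{spheres},
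\[
[H]^2=4-3=1,\qquad\omega(H)=4\rho-m_1-m_2-m_3=1.
\]
As $\chi(X)=6$, Theorem~\ref{GM} shows that $X\setminus H$ is a three-fold blow-up of $B$. To find its sizes $\omega(e_i)$, consider the classes
\[
A_i=[Q]-2F_j-2F_k.
\]
They satisfy
\begin{gather*}
A_i\cdot[H]=4-2-2=0,\qquad A_i\cdot A_j=4-4=0,\qquad A_i^2=4-8=-4,\\
\omega(A_i)=4\rho-2m_j-2m_k=2\mu_i.
\end{gather*}
Lemma~\ref{squares}(a) gives $A_i=2e_i$, so $\omega(e_i)=\mu_i$. By Theorem~\ref{unique}, the manifold $X\setminus H$, which contains a Lagrangian $\rp^2$, is symplectomorphic to $B_3(\mu_1,\mu_2,\mu_3)$.

It remains to exhibit the three balls. The change of variables below is Opshtein's \cite[\S 2]{Op}.

\begin{lem}\label{balls}
There are three symplectic embeddings $B(\rho)\to T_{\le\rho}\setminus\rp^2$ with disjoint images, under each of which the preimage of $Q$ is $\{w=0\}$.
\end{lem}

\begin{proof}
The manifold $T_{\le\rho}\setminus\rp^2$ is the quotient of
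\[
\{(t,y,w)\in(0,\infty)\times Y\times\cc : t+\pi|w|^2=\rho\}
\]
by the circle, so it fibres over $S$. Since $S$ has area $4$, it contains three disjoint smooth closed discs of area $1$. Let $D$ be the interior of one of them. We show that the part of $T_{\le\rho}\setminus\rp^2$ lying over $D$ is $B(\rho)$.

For a complex coordinate $u$, write $\lambda_u=\frac12\operatorname{Im}(\bar u\,du)$ for the standard primitive of the area form. Identify $D$ with $\{\zeta\in\cc:\pi|\zeta|^2<1\}$ so that $\sigma=d\lambda_\zeta$. Any section $\tau\colon D\to Y$ has $\tau^*\alpha=\lambda_\zeta+df$ for some function $f$. Rotating $\tau$ by $-f$, we arrange that $\tau^*\alpha=\lambda_\zeta$.

Each orbit over $D$ meets the slice $\{y\in\tau(D)\}$ exactly once, and transversally. Hence $(\zeta,w)$ are coordinates on the quotient over $D$. They range over
\[
\pi|\zeta|^2<1,\qquad t=\rho-\pi|w|^2>0,
\]
and the reduced symplectic form is $d(t\lambda_\zeta+\lambda_w)$.

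Now put $z=\sqrt t\,\zeta$. Then $\lambda_z=t\lambda_\zeta$, so in the coordinates $(z,w)$ the form is the standard one, $d(\lambda_z+\lambda_w)$. These coordinates range over $\pi|z|^2<\rho-\pi|w|^2$, which is $B(\rho)$, and $Q$ is given by $w=0$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\begin{thebibliography}{BLW}

\bibitem[Ad]{Ad} \textsc{Adaloglou, N.:}
\textsl{Embeddings and disjunction of Lagrangian pinwheels via rational blow-ups.}
arXiv:2405.02110.

\bibitem[Aud]{Aud} \textsc{Audin, M.:}
\textsl{Quelques remarques sur les surfaces lagrangiennes de Givental$'$.}
J.~Geom.\ Phys., \textbf{7} (1990), 583--598.

\bibitem[Bi]{Bi} \textsc{Biran, P.:}
\textsl{Lagrangian barriers and symplectic embeddings.}
Geom.\ Funct.\ Anal., \textbf{11} (2001), 407--464.

\bibitem[BLW]{BLW} \textsc{Borman, M.\,S.; Li, T.-J.; Wu, W.:}
\textsl{Spherical Lagrangians via ball packings and symplectic cutting.}
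Selecta Math.\ (N.S.), \textbf{20} (2014), 261--283.

\bibitem[Ev-1]{Ev-1} \textsc{Evans, J.\,D.:}
\textsl{A Lagrangian Klein bottle you can't squeeze.}
arXiv:2009.01546.

\bibitem[Ev-2]{Ev-2} \textsc{Evans, J.\,D.:}
\textsl{Lectures on Lagrangian torus fibrations.}
Cambridge University Press, 2023; arXiv:2110.08643.

\bibitem[Gro]{Gro} \textsc{Gromov, M.:}
\textsl{Pseudo holomorphic curves in symplectic manifolds.}
Invent.\ Math., \textbf{82} (1985), 307--347.

\bibitem[Le]{Le} \textsc{Lerman, E.:}
\textsl{Symplectic cuts.}
Math.\ Res.\ Lett., \textbf{2} (1995), 247--258.

\bibitem[Mc-1]{Mc-1} \textsc{McDuff, D.:}
\textsl{The structure of rational and ruled symplectic $4$-manifolds.}
J.~Amer.\ Math.\ Soc., \textbf{3} (1990), 679--712; erratum, \textbf{5} (1992), 987--988.

\bibitem[Mc-2]{Mc-2} \textsc{McDuff, D.:}
\textsl{From symplectic deformation to isotopy.}
Topics in symplectic $4$-manifolds (Irvine, CA, 1996), International Press, 1998, 85--99; arXiv:dg-ga/9606004.

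\bibitem[Op]{Op} \textsc{Opshtein, E.:}
\textsl{Maximal symplectic packings in $\mathbb{P}^2$.}
Compos.\ Math., \textbf{143} (2007), 1558--1575; arXiv:math/0610677.

\bibitem[SS]{SS} \textsc{Shevchishin, V.; Smirnov, G.:}
\textsl{Symplectic triangle inequality.}
Proc.\ Amer.\ Math.\ Soc., \textbf{148} (2020), 1389--1397; arXiv:1908.10895.

\end{thebibliography}

\end{document}
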